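\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\trd}{\operatorname{trdeg}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{On the Tur\'{a}n number of $K_{3,t}$ for hypersurface graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\"{u}redi proved that an $n$-vertex $K_{3,t}$-free graph has at most $(\frac12+o(1))(t-2)^{1/3}n^{5/3}$ edges. For large $t$, the densest known examples are quotients of norm graphs, which fall short of this bound by a factor tending to $2^{1/3}$. These examples are hypersurface graphs: their $\Theta(q^3)$ vertices are labelled by points of $\F_q^3$, and their edges satisfy a polynomial equation of bounded degree. In this paper, we close the gap for hypersurface graphs of large characteristic. We prove that every such $K_{3,t}$-free graph has at most
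\begin{equation*}
\Big(\frac12+o(1)\Big)\Big(\frac{t-1}{2}\Big)^{1/3}n^{5/3}
\end{equation*}
edges. This is sharp whenever $t=2r^2+1$, and asymptotically sharp as $t\to\infty$. The edges may form an arbitrary subset of the hypersurface. The problem for unrestricted graphs remains open.

The proof shows that the equations for the common neighbors of three vertices split independently of each other. This produces triples with twice the average number of common neighbors.
\end{abstract}

{\noindent{\bf AMS (2020) subject classifications:} 05C35, 11T06, 14G15}

\section{Introduction}

The \textit{Tur\'{a}n number} $\ex(n,H)$ is the largest number of edges in a graph on $n$ vertices with no subgraph isomorphic to $H$. For the complete bipartite graph $K_{s,t}$ with $2\le s\le t$, K\H{o}v\'{a}ri, S\'{o}s and Tur\'{a}n \cite{KST} showed that $\ex(n,K_{s,t})=O(n^{2-1/s})$. F\"{u}redi \cite{Fu1} improved the constant in their estimate to
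\begin{equation}\label{eq:furedi}
\ex(n,K_{s,t})\le\Big(\frac12+o(1)\Big)(t-s+1)^{1/s}n^{2-1/s}.
\end{equation}
For $s=2$ this is sharp for every $t$, by a construction of F\"{u}redi \cite{Fu2}. For $s=t=3$ it is sharp by a construction of Brown \cite{Br}.

For $s=3$ and $t\ge4$, the order of magnitude is known but the constant is not. Alon, R\'{o}nyai and Szab\'{o} \cite{ARS} took quotients of a projective version of the norm graphs of \cite{KRS}. Their graphs, and related ones of Mont\'{a}gh \cite{Mo} and Livinsky \cite{Li1}, give
\begin{equation}\label{eq:ars}
\ex(n,K_{3,2r^2+1})\ge\Big(\frac12-o(1)\Big)r^{2/3}n^{5/3}
\end{equation}
for every positive integer $r$. As $t$ grows, the ratio between \eqref{eq:furedi} and \eqref{eq:ars} tends to $2^{1/3}$. Recently, Livinsky \cite{Li2} raised the lower coefficient for $K_{3,5}$ from $1/2$ to $0.517\ldots$ by combining two quadrics and discarding some vertices.

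These constructions have a common form. We call an $n$-vertex graph an \textit{$M$-hypersurface graph over $\F_q$} if $n\ge q^3/M$ and each vertex $u$ can be given a label $\hat u\in\F_q^3$ so that
\begin{itemize}
\item no label is used more than $M$ times;
\item there is a nonzero polynomial $f$ over $\F_q$ in six variables, of degree at most $M$, with $f(\hat u,\hat w)=0$ whenever $u$ and $w$ are adjacent.
\end{itemize}
Pairs satisfying the equation need not be adjacent, and the graph of all such pairs need not be $K_{3,t}$-free. Thus the definition allows one to restrict by characters or intervals, to delete edges at random, and to take the union of several equations. It also covers the case $s=3$ of the random algebraic construction of Bukh \cite{Bu}. Limitations of hypersurface constructions were studied by Blagojevi\'{c}, Bukh and Karasev \cite{BBK}, who were concerned with the exponent.

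It is natural to ask whether a better polynomial, or a better choice of edges, can close the gap between \eqref{eq:furedi} and \eqref{eq:ars}. In this paper, we show that in large characteristic the graphs behind \eqref{eq:ars} are already optimal.

\begin{theorem}\label{thm:main}
For all integers $t\ge3$, $M\ge1$ and every $\varepsilon>0$, there is $p_0$ such that every $K_{3,t}$-free $M$-hypersurface graph on $n$ vertices, over a field of characteristic at least $p_0$, has at most
\begin{equation*}
\Big(\frac12+\varepsilon\Big)\Big(\frac{t-1}{2}\Big)^{1/3}n^{5/3}
\end{equation*}
edges. If $t=2r^2+1$ and $M\ge2r$, then the constant is best possible.
\end{theorem}

Since $(t-1)/2<t-2$ for $t\ge4$, such graphs approach F\"{u}redi's bound only when $t=3$. Taking $r=\lfloor\sqrt{(t-1)/2}\rfloor$ shows that their optimal coefficient is asymptotic to $\frac12(t/2)^{1/3}$ as $t\to\infty$. We stress that Theorem~\ref{thm:main} does not determine $\ex(n,K_{3,t})$ itself, for which \eqref{eq:furedi} is not improved here.

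We deduce the theorem from a version for the Zarankiewicz problem, in which $K_{3,t}$ is forbidden in one direction only.

\begin{theorem}\label{thm:bip}
For all integers $t\ge3$, $M\ge1$ and every $\varepsilon>0$, the following holds when the characteristic of $\F_q$ is sufficiently large. Let $G$ be a bipartite graph with parts $A$ and $B$, whose vertices have labels in $\F_q^3$, each label being used at most $M$ times in each part. Suppose that a nonzero polynomial $f$ of degree at most $M$ satisfies $f(\hat u,\hat w)=0$ for every edge $uw$ with $u\in A$, $w\in B$. If any three vertices of $A$ have at most $t-1$ common neighbors, then
\begin{equation*}
e(G)\le\Big(\frac{t-1}{2}\Big)^{1/3}|A||B|^{2/3}+\varepsilon q^5.
\end{equation*}
\end{theorem}

Let us outline the proof. The common neighbors of three vertices lie on the intersection of three surfaces in $\F_q^3$. The K\H{o}v\'{a}ri--S\'{o}s--Tur\'{a}n argument bounds their average number by $t-1$, and we have to gain a factor of two. We show that
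\begin{itemize}
\item the part of the hypersurface that carries the edges is curved, and three of its surfaces can meet non-transversally at an isolated point (Lemmas~\ref{lem:contact} and \ref{lem:bad});
\item moving around such a degeneration exchanges two intersection points, up to a natural equivalence, and leaves all the others unchanged (Lemma~\ref{lem:inertia});
\item the intersection points therefore form blocks of size at least two which split independently, and conditioning on complete splitting at least doubles the number of common neighbors (Lemma~\ref{lem:weight}).
\end{itemize}

Several of the tools come from earlier work. Generating monodromy groups by transpositions is a classical method; see Harris \cite{Ha}. The principle that distinct branch loci give independent splitting underlies the work of Andrade, Bary-Soroker and Rudnick \cite{ABR} on shifted polynomials and of Entin \cite{En} on hyperplane sections of curves. Passing to an ultraproduct, and combining the Cauchy--Schwarz inequality with independence of covers, follows Tao's proof of the algebraic regularity lemma \cite{Ta}. Our curvature condition is the rotational curvature of Phong and Stein \cite{PS}. The new step is Lemma~\ref{lem:inertia}, which obtains the independence for an arbitrary hypersurface from $K_{3,t}$-freeness.

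The paper is organized as follows. Section~\ref{sec:tools} collects lemmas on counting and on field extensions. In Section~\ref{sec:hyper}, we discard the degenerate parts of the hypersurface. In Section~\ref{sec:split}, we study the splitting of the common neighbors. Theorems~\ref{thm:main} and \ref{thm:bip} are proved in Section~\ref{sec:proof}, and Section~\ref{sec:concluding} contains some concluding remarks.

\section{Lemmas over finite fields}\label{sec:tools}

Fix $t$ and $M$. Throughout Sections~\ref{sec:tools}--\ref{sec:split}, we consider a sequence of graphs $G_\nu$ satisfying the hypotheses of Theorem~\ref{thm:bip}, over fields $\F_{q_\nu}$ whose characteristics tend to infinity. Fix a non-principal ultrafilter and let $F$ be the ultraproduct of these fields. It has characteristic zero. Let $k$ be its algebraic closure, and let $\varphi\in\Gal(k/F)$ be the limit of the Frobenius maps. The polynomials $f_\nu$ define a nonzero polynomial $f$ over $F$.

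A variety or morphism over $F$ is the limit of varieties or morphisms of bounded complexity over the fields $\F_{q_\nu}$. Dimension, absolute irreducibility, smoothness and \'{e}taleness are the same for almost all $\nu$ as in the limit. We suppress $\nu$ and write $G$, $q$ and $V(\F_q)$. Bounds $O(\cdot)$ and $\Omega(\cdot)$ hold for almost all $\nu$, and $o(\cdot)$ refers to the limit along the ultrafilter. A constructible set of dimension $d$ has $O(q^d)$ rational points, and a variety of dimension $d$ that is irreducible but not absolutely irreducible has $O(q^{d-1})$ \cite{LW}.

We use the Chebotarev density theorem in the following form. It follows from the version over finite fields, whose error term depends only on the complexity of the cover; see \cite[Theorem~3]{En}.

\begin{theorem}[Chebotarev]\label{thm:cheb}
Let $V$ be an absolutely irreducible variety of dimension $d$ over $F$, and let $L/F(V)$ be a finite Galois extension. Let $\cC$ be the set of elements of $\Gal(L/F(V))$ that agree with $\varphi$ on $L\cap k$. Outside a proper closed subset, every $p\in V(\F_q)$ has a Frobenius conjugacy class $\Fr_p\subseteq\cC$. For every class function $h$,
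\[
\sum_p h(\Fr_p)=\Big(\frac1{|\cC|}\sum_{g\in\cC}h(g)+o(1)\Big)q^d.
\]
\end{theorem}

Let $N$ be a finite set and let $h\colon N^3\to\mathbb R$. Take twelve variables $x_i^{ab}\in N$, where $i\in\{1,2,3\}$ and $a,b\in\{0,1\}$. For $\epsilon\in\{0,1\}^3$, put
\[
x^\epsilon=(x_1^{\epsilon_2\epsilon_3},x_2^{\epsilon_1\epsilon_3},x_3^{\epsilon_1\epsilon_2}),
\qquad\text{and let}\qquad
Q(h)=\sum_{(x_i^{ab})\in N^{12}}\ \prod_{\epsilon}h(x^\epsilon).
\]
Any two of the eight triples $x^\epsilon$ share at most one variable. This configuration is due to Conlon, H\`{a}n, Person and Schacht \cite{CHPS}, as is the next inequality.

\begin{lemma}\label{lem:cs}
For every function $a\colon N\to[0,1]$,
\[
\Big|\sum_{x\in N^3}h(x)a(x_1)a(x_2)a(x_3)\Big|^8\le|N|^{12}Q(h).
\]
\end{lemma}

\begin{proof}
Write the sum as an average and apply the Cauchy--Schwarz inequality three times. At step $i$, keep the current copies of $x_i$, discard the factors $a$ that depend on them, and duplicate all other variables, indexing the duplicates by $\epsilon_i$. The resulting average is $|N|^{-12}Q(h)$.
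\end{proof}

\begin{lemma}\label{lem:collinear}
Fix $c>0$, and let $P_1,P_2,P_3\subseteq\PG(2,q)$ each have at least $cq^2$ points. For large $q$, there are $\Omega_c(q^5)$ collinear triples of distinct points in $P_1\times P_2\times P_3$.
\end{lemma}

\begin{proof}
Summing over all lines $\ell$, we have $\sum|\ell\cap P_i|=(q+1)|P_i|$ and $\sum|\ell\cap P_i|^2=|P_i|^2+q|P_i|$. Hence the squared deviations of $|\ell\cap P_i|$ from its mean sum to at most $q|P_i|$. So all but $O_c(q)$ lines contain at least $cq/2$ points of each $P_i$.
\end{proof}

We next recall some field theory. Transcendence degrees are taken over $k$ unless stated otherwise. For a tuple $a$ in an algebraically closed extension of $k$, let $k(a)^{\alg}$ be the algebraic closure of $k(a)$, and let $D(a)$ be the span of the differentials of the entries of $a$. Since the characteristic is zero, $\dim D(a)=\trd(a)$, and $b\in k(a)^{\alg}$ if and only if $db\in D(a)$.

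Let $\K$ be a field containing $F$, and let $v$ be a valuation of its algebraic closure $\overline\K$. The \textit{inertia group} $I_v$ consists of the elements of $\Gal(\overline\K/\K)$ that preserve the valuation ring and act trivially on the residue field. The residue map is injective on any subfield on which $v$ is trivial. Therefore:
\begin{equation}\label{eq:fix}
\text{if $\sigma\in I_v$, $\sigma P=P$ and $v$ is trivial on $P$, then $\sigma$ fixes $P$ pointwise.}
\end{equation}
We also use that inertia groups surject onto inertia groups in a tower of Galois extensions, and the Abhyankar inequality for residue fields; see \cite{EP}.

\begin{lemma}\label{lem:extend}
Let $\sigma\in I_v$, and let $\tau$ be a tuple of algebraically independent elements over $\overline\K$. Then $\sigma$ extends to an automorphism $\sigma'$ of $\overline\K(\tau)^{\alg}$ with the following property. If $P\subseteq\overline\K$ is a subfield fixed pointwise by $\sigma$ on which $v$ is trivial, then $\sigma'$ fixes $P(\tau)^{\alg}$ pointwise.
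\end{lemma}

\begin{proof}
Let $v'$ be the Gauss extension of $v$ to $\overline\K(\tau)$. Acting on coefficients, $\sigma$ belongs to the inertia group of $v'$ over $\K(\tau)$. Extend $v'$ to $\overline\K(\tau)^{\alg}$ and lift $\sigma$ to an inertia element $\sigma'$. The valuation is trivial on $P(\tau)$, hence on $P(\tau)^{\alg}$. This field is stable under $\sigma'$, so \eqref{eq:fix} applies.
\end{proof}

\section{The hypersurface and its tangent planes}\label{sec:hyper}

A \textit{star} of $G$ is a tuple $(u_1,u_2,u_3;w)\in A^3\times B$ in which $w$ is adjacent to each $u_i$. The $u_i$ need not be distinct. We identify edges and stars with their labels when saying that they lie on a variety. The hypothesis on common neighbors enters this section through the following observation.
\begin{equation}\label{eq:few}
\parbox{0.82\textwidth}{If $V\subseteq\A^9$ has dimension at most $d$, then there are $O(q^d)$ stars with distinct $u_i$ and $(\hat u_1,\hat u_2,\hat u_3)\in V$.}
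\end{equation}

\subsection{Components without curvature}\label{sec:contact}

Write $x=(x^1,x^2,x^3)$ and $y=(y^1,y^2,y^3)$. Let $f_0(x,y)$ be an irreducible factor of $f$ over $F$, with zero set $Z_0$. If $f_0$ is not absolutely irreducible, then $Z_0$ carries $O(q^4)$ edges. If $f_0$ depends only on $x$ or only on $y$, then the edges on $Z_0$ meet only $O(q^2)$ vertices of one part, and there are $O(q^{13/3})$ of them by \cite{KST}. We discard these factors.

For any other factor, a generic point $(x,y)$ of $Z_0$ has $\trd(x)=\trd(y)=3$ and $\trd(x,y)=5$. Thus $D(x)\cap D(y)$ is a line, spanned by
\[
\omega=\sum_a\frac{\partial f_0}{\partial x^a}\,dx^a=-\sum_a\frac{\partial f_0}{\partial y^a}\,dy^a.
\]
Let $\xi=[\nabla_xf_0]$ and $\eta=[\nabla_yf_0]$ be the corresponding points of $\PP^2$. For instance, $\eta$ is the tangent plane at $y$ to the surface $f_0(x,\cdot)=0$.

After rescaling $\omega$ and permuting coordinates, we have
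\begin{equation}\label{eq:normal}
\omega=dy^3+\eta_1\,dy^1+\eta_2\,dy^2.
\end{equation}
Then $\omega\wedge d\omega\wedge d\omega=\pm2\,dy^1\wedge dy^2\wedge dy^3\wedge d\eta_1\wedge d\eta_2$. The vanishing of this form is unaffected by rescaling $\omega$, and the same computation can be made with $x$ and $\xi$. Hence
\begin{equation}\label{eq:contact}
\trd(x,\xi)=5\iff\omega\wedge d\omega\wedge d\omega\ne0\iff\trd(y,\eta)=5.
\end{equation}
We call $Z_0$ \textit{curved} if these conditions hold. In that case $y$ is algebraic over $k(x,\xi)$.

\begin{lemma}\label{lem:contact}
If $Z_0$ is not curved, then it carries $o(q^5)$ edges of $G$.
\end{lemma}

\begin{proof}
Write $\trd(y,\eta)=3+e$, where $e\in\{0,1\}$. Choose a dense open subset $Z_0'$ on which $\eta$ is defined and the map $(x,y)\mapsto(y,\eta)$ has fibers of dimension at most $2-e$. Let $V$ be the set of $(x_1,x_2,x_3,y)$ such that the three points $(x_i,y)$ lie on $Z_0'$ and have the same $\eta$. Then $\dim V\le 3+e+3(2-e)=9-2e$.

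We claim that the projection of $V$ to $\A^9$ has dimension at most $8-2e$. Otherwise, some point of $V$ has $\trd(x_1,x_2,x_3)=9-2e$, and then each $(x_i,y)$ is generic on $Z_0$. These three points have the same form $\omega$ in \eqref{eq:normal}, and $\omega\in D(x_i)$ for each $i$. If $e=0$, this gives $\trd(x_1,x_2,x_3)\le1+3\cdot2=7$, a contradiction.

If $e=1$, then one of $d\eta_1,d\eta_2$ lies outside $D(y)$, so $\omega\wedge d\omega\ne0$. Since $\omega\wedge d\omega\wedge d\omega=0$, the form $\omega\wedge d\omega$ is decomposable. Let $C$ be the three-dimensional space spanned by its factors. It does not change when $\omega$ is rescaled. Normalizing $\omega$ in the coordinates of $x_i$ shows that $C\subseteq D(x_i,\xi_i)$, and this space has dimension at most $4$ by \eqref{eq:contact}. So each $D(x_i)$ has dimension at most one modulo $C$. Hence $\trd(x_1,x_2,x_3)\le6$, again a contradiction. This proves the claim.

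Suppose that $Z_0$, and hence $Z_0'$, carries $\Omega(q^5)$ edges. Group the edges $uw$ on $Z_0'$ according to $w$ and $\eta$. There are $O(q^{3+e})$ groups, so by convexity $V$ carries $\Omega(q^{9-2e})$ stars. Only $O(q^{7-e})$ of them have a repeated vertex. By the claim and \eqref{eq:few}, there are $O(q^{8-2e})$ others. This is a contradiction.
\end{proof}

We now replace $f$ by the product of its distinct curved factors. Let $Z$ be a dense open subset of $\{f=0\}$, defined over $F$, on which $\nabla_xf$ and $\nabla_yf$ do not vanish and the map
\[
Z\to\A^3\times\PP^2,\qquad(x,y)\mapsto(y,\eta),
\]
is \'{e}tale. We delete the $o(q^5)$ edges of $G$ that do not lie on $Z$. Each fiber $Z_y=\{x:(x,y)\in Z\}$ is \'{e}tale over $\PP^2$. In particular, every vertex of $B$ now has degree $O(q^2)$.

\subsection{Stars with dependent tangent planes}\label{sec:stars}

All stars lie on the variety
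\[
W=\{(x_1,x_2,x_3,y):(x_i,y)\in Z\text{ for }i=1,2,3\}.
\]
From now on, $x$ denotes the triple $(x_1,x_2,x_3)$, and $\xi_i,\eta_i,\omega_i$ refer to the point $(x_i,y)$. The map $(y,\eta_1,\eta_2,\eta_3)\colon W\to\A^3\times(\PP^2)^3$ is \'{e}tale. Hence $W$ is smooth of dimension $9$, and its irreducible components over $k$ are disjoint. A component that contains a rational point is defined over $F$.

Up to a unit, the Jacobian of the projection $\pi\colon W\to\A^9$, $(x,y)\mapsto x$, is the determinant of the three vectors $\nabla_yf(x_i,y)$. Its zero scheme $R$ is the pullback, under the \'{e}tale map above, of the reduced irreducible hypersurface of collinear triples in $(\PP^2)^3$. Thus $R$ is a reduced divisor, and $\pi$ is generically finite on each component of $W$.

We call a component $W_0$ of $W$ \textit{good} if $\pi(W_0\cap R)$ has dimension $8$. A star is \textit{good} if it lies on a good component.

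\begin{lemma}\label{lem:bad}
All but $o(q^9)$ stars of $G$ are good.
\end{lemma}

\begin{proof}
Suppose that a component $W_0$ carries $\Omega(q^9)$ stars. Each fiber $Z_y$ has $O(1)$ geometric connected components, each with $O(q^2)$ rational points. So for $\Omega(q^3)$ vertices $w\in B$, there are components $S_1,S_2,S_3$ of $Z_{\hat w}$ such that $w$ has $\Omega(q^2)$ neighbors on each $S_i$ and $S_1\times S_2\times S_3\times\{\hat w\}$ meets $W_0$. This product is connected, so it is contained in $W_0$.

The map $\eta$ has fibers of bounded size on $S_i$. Hence the neighbors of $w$ on $S_i$ give $\Omega(q^2)$ points of $\PG(2,q)$. By Lemma~\ref{lem:collinear}, the vertex $w$ is the center of $\Omega(q^5)$ stars on $W_0\cap R$ with distinct $u_i$. In total there are $\Omega(q^8)$ such stars, so $W_0$ is good by \eqref{eq:few}.
\end{proof}

\section{Simultaneous splitting of the common neighbors}\label{sec:split}

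Let $x=(x_1,x_2,x_3)$ be the generic point of $\A^9$. Put $\K=F(x)$ and $\Gamma=\Gal(\overline\K/\K)$, with $k\subseteq\overline\K$. Let $\cY$ be the finite set of $y\in\overline\K^3$ for which $(x,y)$ lies on a good component of $W$. For each $y\in\cY$, the point $(x,y)$ is generic on its component, so for $i\ne j$ we have
\begin{equation}\label{eq:dims}
\trd(y)=3,\qquad\trd(x_i,y)=5,\qquad\trd(x_i,x_j,y)=7.
\end{equation}

Different points of $\cY$ may describe the same three surfaces through $x_1,x_2,x_3$, and we need to identify such points. Put
\[
\Lambda(y)=k(y)^{\alg},\qquad\cL=\{\Lambda(y):y\in\cY\}.
\]
The group $\Gamma$ permutes $\cY$ and $\cL$.

Let $y\in\cY$, and let $W_0$ be the component containing $(x,y)$. Choose an irreducible component $R_0$ of $W_0\cap R$ with $\dim\pi(R_0)=8$. The order of vanishing along $R_0$ is a valuation of $k(W_0)=k(x,y)$. We call any extension of it to $\overline\K$ a \textit{fold valuation at $y$}. The set of all fold valuations is invariant under $\Gamma$.

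\begin{lemma}\label{lem:inertia}
Let $v$ be a fold valuation at $y\in\cY$.
\begin{itemize}
\item[(a)] For every $y'\in\cY$ and every $i$, the valuation $v$ is trivial on $k(x_i,y')^{\alg}$.
\item[(b)] The image of $I_v$ in $\Sym(\cL)$ is generated by a single transposition, which moves $\Lambda(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
We denote residues by bars. The residue field of $v$ has transcendence degree $8$, and differentials in this proof are taken in that field. The point $(\bar x,\bar y)$ is generic on $R_0$, so $(\bar\eta_1,\bar\eta_2,\bar\eta_3)$ is a generic collinear triple over $k(\bar y)$. Consequently each $(\bar x_i,\bar y)$ is generic on a component of $Z$, and
\begin{equation}\label{eq:resdims}
\trd(\bar x)=8,\qquad\trd(\bar x_i,\bar x_j,\bar y)=7\quad(i\ne j).
\end{equation}
Moreover, the forms $\bar\omega_i\in D(\bar x_i)\cap D(\bar y)$ satisfy a relation
\begin{equation}\label{eq:relation}
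\lambda_1\bar\omega_1+\lambda_2\bar\omega_2+\lambda_3\bar\omega_3=0
\end{equation}
with every $\lambda_i\ne0$. The three spaces $D(\bar x_i)$ have dimension $3$, and their sum has dimension $8$. So, up to a scalar, \eqref{eq:relation} is the \textit{only} relation $\beta_1+\beta_2+\beta_3=0$ with $\beta_i\in D(\bar x_i)$. Since it involves all three terms, $\trd(\bar x_i,\bar x_j)=6$ for $i\ne j$.

\medskip
\noindent\textbf{Proof of (a).}
By symmetry, let $i=1$. Suppose that $v$ is nontrivial on $P=k(x_1,y')^{\alg}$, and let $\bar P$ be the residue field of $P$. By \eqref{eq:dims}, the field $\overline\K$ has transcendence degree $4$ over $P$. Hence $\trd\bar P\ge8-4=4$, and there is $z\in\bar P$ that is transcendental over $k(\bar x_1)$.

For $j\in\{2,3\}$, the field $k(x_1,x_j,y')^{\alg}$ contains $P$ and has transcendence degree $7$. Since $v$ is nontrivial on it, its residue field has transcendence degree at most $6$. This residue field contains $\bar x_1$ and $\bar x_j$, so it is algebraic over $k(\bar x_1,\bar x_j)$. Thus
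\[
z\in k(\bar x_1,\bar x_2)^{\alg}\cap k(\bar x_1,\bar x_3)^{\alg}.
\]
We may therefore write $dz=\alpha_1+\alpha_2=\alpha_1'+\alpha_3$, where $\alpha_1,\alpha_1'\in D(\bar x_1)$ and $\alpha_j\in D(\bar x_j)$. Here $\alpha_2\ne0$, and its coefficients lie in $k(\bar x_1,\bar x_2)^{\alg}$. By the uniqueness of \eqref{eq:relation}, the form $\alpha_2$ is proportional to $\bar\omega_2$. So $\bar\xi_2$ is algebraic over $k(\bar x_1,\bar x_2)$. Since $Z$ is curved, $\bar y$ is algebraic over $k(\bar x_2,\bar\xi_2)$, and hence over $k(\bar x_1,\bar x_2)$. This contradicts \eqref{eq:resdims}.

\medskip
\noindent\textbf{Proof of (b).}
The divisor $R_0$ is not contracted by $\pi$, and the Jacobian of $\pi$ vanishes to order one along it. In characteristic zero, this means that $\pi$ has ramification index $2$ along $R_0$. Hence exactly two points of the geometric fiber $\pi^{-1}(x)$ reduce to $(\bar x,\bar y)$, and $I_v$ permutes them transitively. Call them $(x,y)$ and $(x,y^*)$. Then $y^*\in\cY$. Also $\Lambda(y^*)\ne\Lambda(y)$, because the residue map is injective on $\Lambda(y)$.

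It remains to show that $I_v$ fixes every other member $\Lambda(y')$ of $\cL$. By (a), each $(\bar x_i,\bar y')$ is generic on a component of $Z$. In particular $(\bar x,\bar y')\in W$. Let $\bar\omega_i'$ and $\bar\xi_i'$ refer to this point. We consider two cases.

\medskip
\noindent\textbf{Case 1. The forms $\bar\omega_1',\bar\omega_2',\bar\omega_3'$ are linearly independent.}

Then $(\bar x,\bar y')\notin R$, so $\pi$ is \'{e}tale at this point. It has a unique lift to $\pi^{-1}(x)$, namely $(x,y')$. Therefore $I_v$ fixes $y'$.

\medskip
\noindent\textbf{Case 2. The forms $\bar\omega_1',\bar\omega_2',\bar\omega_3'$ are linearly dependent.}

The dependence must be a multiple of \eqref{eq:relation}, so $\bar\xi_i'=\bar\xi_i$ for each $i$. Since $Z$ is curved, $\bar y'$ is algebraic over $k(\bar x_i,\bar\xi_i)\subseteq k(\bar x_i,\bar y)$. By \eqref{eq:resdims}, the points $\bar x_1$ and $\bar x_2$ are algebraically independent of each other over $k(\bar y)$. Hence
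\[
k(\bar y')\subseteq k(\bar x_1,\bar y)^{\alg}\cap k(\bar x_2,\bar y)^{\alg}=k(\bar y)^{\alg}.
\]
So the residue map sends both $\Lambda(y)$ and $\Lambda(y')$ isomorphically onto $k(\bar y)^{\alg}$. Let $y''$ be the point with coordinates in $\Lambda(y')$ that reduces to $\bar y$. Then $\Lambda(y')=k(y'')^{\alg}$. By (a), the residue map is injective on $k(x_i,y'')$, so $(x_i,y'')\in Z$ for each $i$. Thus $(x,y'')$ is a point of $\pi^{-1}(x)$ that reduces to $(\bar x,\bar y)$. It follows that $y''\in\{y,y^*\}$, so $\Lambda(y')$ is $\Lambda(y)$ or $\Lambda(y^*)$.
\end{proof}

Let $\Sigma\subseteq\Gamma$ be the set of elements that belong to the inertia group of some fold valuation and act nontrivially on $\cL$. This set is closed under conjugation in $\Gamma$. By Lemma~\ref{lem:inertia}(b), its elements act as transpositions. Regard these transpositions as the edges of a graph on $\cL$, and call the connected components \textit{blocks}. Every block has size at least two, and $\Gamma$ permutes the blocks. The transpositions generate the group
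\[
\Pi=\prod_{\beta\text{ a block}}\Sym(\beta).
\]
By conjugation, every transposition inside a block is induced by an element of $\Sigma$. Hence, for $\Lambda\in\cL$, the stabilizer $\Pi_\Lambda$ is generated by the elements of $\Sigma$ that fix $\Lambda$.

We now define a weight that detects complete splitting. Let $g$ be a permutation of $\cL$ that permutes the blocks, and call a block \textit{stable} if $g$ maps it to itself. Put
\[
\mu(g)=
\begin{cases}
\prod_{\beta\text{ stable}}|\beta|!, & \text{if $g$ fixes every element of every stable block},\\
0, & \text{otherwise}.
\end{cases}
\]
All members of the coset $g\Pi$ have the same stable blocks. A uniformly random member induces independent uniform permutations on them. Therefore
\begin{equation}\label{eq:avg1}
\frac1{|\Pi|}\sum_{\rho\in\Pi}\mu(g\rho)=1.
\end{equation}
If $g$ fixes $\Lambda$, and $\Lambda$ lies in a block of size $b$, then the same argument gives
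\begin{equation}\label{eq:avg2}
\frac1{|\Pi_\Lambda|}\sum_{\rho\in\Pi_\Lambda}\mu(g\rho)=b\ge2.
\end{equation}

The weight $\mu$ is a class function on the Galois group of the field generated over $\K$ by the points of $\cY$. For $p\in\F_q^9$, put $\mu(p)=\mu(\Fr_p)$, with the value $0$ on the exceptional closed set of Theorem~\ref{thm:cheb}. For $u=(u_1,u_2,u_3)\in A^3$, write $\mu(u)=\mu(\hat u_1,\hat u_2,\hat u_3)$. This is a bounded nonnegative function. The next lemma says that it has average one on triples, but average at least two on stars.

\begin{lemma}\label{lem:weight}
Let $S$ be the number of good stars of $G$. Then
\begin{itemize}
\item[(a)] $\displaystyle\sum_{u\in A^3}\mu(u)=|A|^3+o(q^9)$;
\item[(b)] $\displaystyle\sum_{(u;w)\text{ a good star}}\mu(u)\ge2S-o(q^9)$.
\end{itemize}
\end{lemma}

\begin{proof}
We first prove (b). For a good component $W_0$ with generic point $(x,y)$, let $b(W_0)\ge2$ be the size of the block containing $\Lambda(y)$. Define a function $h$ on $W(\F_q)$ by letting $h$ equal $\mu\circ\pi-b(W_0)$ on each good component $W_0$, and $0$ on the other components. For $y\in\F_q^3$, let $h_y=h(\cdot,y)$, a function on $Z_y(\F_q)^3$. We claim that
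\begin{equation}\label{eq:Q}
\sum_{y\in\F_q^3}Q(h_y)=o(q^{27}).
\end{equation}

The left side is the sum of $\prod_\epsilon h(x^\epsilon,y)$ over the rational points of the variety
\[
\{((x_i^{ab}),y):(x_i^{ab},y)\in Z\text{ for all }i,a,b\},
\]
which is smooth of dimension $27$. It suffices to treat one absolutely irreducible component $V$, and we may assume that all eight projections $V\to W$ land in good components. Take the generic point of $V$, and identify the triple $x^{000}$ with $x$, so that $y\in\cY$. Put $\Lambda=\Lambda(y)$. Let $\tau$ be a transcendence basis over $k(y)$ for the other nine points $x_i^{ab}$. Its $18$ entries are algebraically independent over $\overline\K$.

Let $\sigma\in\Sigma$ fix $\Lambda$, and let $v$ be a fold valuation with $\sigma\in I_v$. Then $\sigma$ preserves each field $k(x_i,y)^{\alg}$. By Lemma~\ref{lem:inertia}(a) and \eqref{eq:fix}, it fixes these fields pointwise. By Lemma~\ref{lem:extend}, it extends to an automorphism $\sigma'$ that fixes each $k(x_i,y,\tau)^{\alg}$ pointwise. Every triple $x^\epsilon$ with $\epsilon\ne000$ contains at most one of $x_1,x_2,x_3$, so $k(x^\epsilon)^{\alg}$ lies in one of these three fields. Thus $\sigma'$ fixes $k(V)$, and it acts trivially on the covers that define the seven factors with $\epsilon\ne000$.

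Apply Theorem~\ref{thm:cheb} to a finite Galois extension of $F(V)$ containing all eight covers. The elements $\sigma'$ generate a subgroup $J$ of its Galois group that acts trivially on the constants, so the set $\cC$ is a union of cosets $gJ$. On each coset, the seven factors with $\epsilon\ne000$ are constant. The element $g$ fixes $y$, hence $\Lambda$, and $J$ induces $\Pi_\Lambda$ on $\cL$. So the remaining factor has average zero on $gJ$, by \eqref{eq:avg2}. This proves \eqref{eq:Q}.

For $w\in B$ and a point $p\in Z_{\hat w}(\F_q)$, let $a_w(p)\le M$ be the number of neighbors of $w$ with label $p$. Let $E_w$ be the sum of $h$ over the stars with center $w$. Lemma~\ref{lem:cs}, applied with $a=a_w/M$, gives $|E_w|^8=O(q^{24})Q(h_{\hat w})$. The quantities $Q(h_y)$ are nonnegative by the same lemma. By H\"{o}lder's inequality and \eqref{eq:Q},
\[
\sum_{w\in B}|E_w|\le|B|^{7/8}\Big(\sum_{w\in B}|E_w|^8\Big)^{1/8}=o\big(q^{(21+24+27)/8}\big)=o(q^9).
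\]
Since $b(W_0)\ge2$ for every good component, (b) follows.

For (a), take $h=\mu-1$ on $(\F_q^3)^3$. Then $Q(h)$ is a sum over $\A^{36}(\F_q)$. At the generic point, identify $x^{000}$ with $x$, and let $\tau$ consist of the other $27$ coordinates. Every $\sigma\in\Sigma$ fixes the fields $k(x_i)$, and its fold valuation is trivial on them. So Lemma~\ref{lem:extend} extends $\sigma$ to an automorphism that acts trivially on the covers of the other seven triples. These extensions induce $\Pi$ on $\cL$. By \eqref{eq:avg1} and Theorem~\ref{thm:cheb}, we get $Q(h)=o(q^{36})$. Now apply Lemma~\ref{lem:cs}, with $Ma(p)$ equal to the number of vertices of $A$ with label $p$. This gives $\sum_{u\in A^3}(\mu(u)-1)=o(q^9)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:bip}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Suppose that the theorem fails for some $t,M,\varepsilon$. Take a sequence of counterexamples whose characteristics tend to infinity, and apply the preceding sections. Delete $o(q^5)$ edges as in Subsection~\ref{sec:contact}.

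Each triple of distinct vertices of $A$ belongs to at most $t-1$ stars. There are only $O(q^7)$ stars with a repeated vertex. Since $\mu$ is bounded and nonnegative, Lemma~\ref{lem:weight} gives
\[
2S-o(q^9)\le\sum_{(u;w)\text{ a good star}}\mu(u)\le(t-1)\sum_{u\in A^3}\mu(u)+O(q^7)=(t-1)|A|^3+o(q^9).
\]
The total number of stars is $\sum_{w\in B}d(w)^3$, and this is $S+o(q^9)$ by Lemma~\ref{lem:bad}. Hence, by H\"{o}lder's inequality,
\[
e(G)^3\le|B|^2\sum_{w\in B}d(w)^3\le\frac{t-1}{2}|A|^3|B|^2+o(q^{15}).
\]
Taking cube roots and restoring the deleted edges, we obtain
\[
e(G)\le\Big(\frac{t-1}2\Big)^{1/3}|A||B|^{2/3}+o(q^5).
\]
This contradicts the choice of the sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a $K_{3,t}$-free $M$-hypersurface graph on $n$ vertices. Let $A$ and $B$ be copies of $V(G)$, and join two vertices in different copies when they are adjacent in $G$. This bipartite graph has $2e(G)$ edges and satisfies the hypotheses of Theorem~\ref{thm:bip}. Since $q^5\le(Mn)^{5/3}$, the upper bound follows.

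For sharpness, we recall the construction of Alon, R\'{o}nyai and Szab\'{o} \cite{ARS}. Let $q\equiv1\pmod r$ be an odd prime; there are arbitrarily large such primes. Identify $\F_{q^2}$ with $\F_q^2$, so that the norm $N\colon\F_{q^2}\to\F_q$ is an anisotropic quadratic form. The vertices are the pairs $(X,a)$, where $X\in\F_{q^2}$ and $a$ is a nonzero $r$-th power in $\F_q$. Distinct vertices $(X,a)$ and $(Y,b)$ are adjacent if
\[
N(X+Y)^r=ab.
\]
This is a $2r$-hypersurface graph with $n=q^2(q-1)/r$ vertices. Every degree is at least $q^2-2$, so there are at least $(\frac12-o(1))r^{2/3}n^{5/3}$ edges.

Suppose that three distinct vertices $(X_i,a_i)$ have a common neighbor $(Y,b)$. Then the $X_i$ are distinct. Put $U=1/(X_3+Y)$ and $C_i=1/(X_i-X_3)$ for $i=1,2$. Dividing the adjacency equations gives
\[
N(U+C_i)^r=N(C_i)^ra_i/a_3\qquad(i=1,2).
\]
So there are at most $r^2$ possibilities for the pair $(N(U+C_1),N(U+C_2))$. For each of them, subtracting the two equations puts $U$ on a line in $\F_q^2$, since $C_1\ne C_2$. On this line, $N(U+C_1)$ takes any value at most twice. As $U$ determines $(Y,b)$, there are at most $2r^2$ common neighbors. Thus the graph is $K_{3,2r^2+1}$-free, which completes the proof.
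\end{proof}

\section{Concluding remarks}\label{sec:concluding}

For $t=5$, the construction of Livinsky \cite{Li2} consists of $4$-hypersurface graphs over prime fields. The optimal coefficient for such graphs in large characteristic therefore lies between $0.517$ and $2^{1/3}/2=0.629\ldots$. It would be interesting to find the exact value whenever $t$ is not of the form $2r^2+1$.

The analogue of Theorem~\ref{thm:main} for $K_{2,t}$ is false, as F\"{u}redi's graphs \cite{Fu2} show. Our proof uses three vertices in an essential way. Three tangent planes can be dependent while any two of them are generic, and this gives \eqref{eq:resdims}. Two tangent lines in a plane are dependent only when they coincide.

Finally, it remains open whether the bound of Theorem~\ref{thm:main} holds for all $K_{3,t}$-free graphs. An algebraic counterexample would have to use bounded characteristic, equations of unbounded degree, or vertex sets of dimension greater than three with several independent adjacency equations.

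\end{document}
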